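# Deformations of $\mathbb Z_2$-Harmonic Spinors without Loss of Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker proved that, near a regular $\mathbb Z_2$-harmonic spinor on a closed 3-manifold, the parameters admitting such a spinor form a wall of virtual codimension 1. His proof analyzes an infinite-dimensional obstruction bundle and applies the Nash–Moser theorem. This article gives a short proof using neither. The equation is written as a smooth map between fixed Hilbert spaces, and its linearization is identified with a Dirac operator whose index vanishes by self-adjointness. The ordinary Implicit Function Theorem then applies.

## 1. Introduction

$\mathbb Z_2$-harmonic spinors entered gauge theory through the compactness theorems of Taubes [T]. They are two-valued solutions of the Dirac equation that branch along a singular set of codimension 2. When the metric changes, the singular set must move, and this makes their deformation theory delicate. After initial work of Takahashi [Ta], the local structure of the universal moduli space was determined by Parker [P1]. This article gives a self-contained and more elementary proof of Parker's theorem.

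### 1.1. Main Results

Let $Y$ be a closed, connected, oriented 3-manifold with a spin structure. Let $\mathcal P$ be the space of smooth pairs $p=(g,B)$, where $g$ is a metric and $B\in\Omega^1(\mathfrak{so}(S))$ perturbs the spin connection. The spinor bundle $S$ is regarded as a real bundle of rank 4, and the bundles of different metrics are identified as in [BG]. Write $D_p$ for the Dirac operator.

Given a smooth link $Z\subset Y$ and a flat Euclidean line bundle $\ell\to Y\setminus Z$, a **$\mathbb Z_2$-harmonic spinor** is a non-zero section $\Phi$ of $S\otimes\ell$ with
$$D_p\Phi=0,\qquad \Phi,\ \nabla\Phi\in L^2 .$$

**Definition 1.1.** The **universal moduli space** $\widehat{\mathscr M}$ consists of all such tuples $(p,Z,\ell,\pm\Phi)$ with $\|\Phi\|_{L^2}=1$, with $\ell$ taken up to isomorphism. Convergence means smooth convergence of $p$ and $Z$, and locally smooth convergence of $(\ell,\pm\Phi)$ away from the limiting link (see also Remark 6.1). The projection to the parameter is $\pi:\widehat{\mathscr M}\to\mathcal P$.

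**Definition 1.2.** A $\mathbb Z_2$-harmonic spinor $(Z,\ell,\Phi)$ is **regular** if it is

1. *smooth:* $Z$ is a smooth link and $\ell$ has holonomy $-1$ around its meridians;
2. *isolated:* every $\mathbb Z_2$-harmonic spinor for $(p,Z,\ell)$ is a real multiple of $\Phi$;
3. *non-degenerate:* $|\Phi|\gtrsim\operatorname{dist}(\cdot,Z)^{1/2}$ near $Z$.

Fix a regular $(Z_0,\ell_0,\Phi_0)$ for the parameter $p_0=(g_0,B_0)$. Let $\mathcal B(\eta)$ be the first variation of $D_{p_0}\Phi_0$ as $Z_0$ moves along a normal field $\eta$ of class $H^2$. Let $\Pi_0$ be the projection to the cokernel of $D_{p_0}:H^1\to L^2$, and set
$$n=\dim\ker(\Pi_0\mathcal B).$$

**Theorem 1.3.** The number $n$ is finite. There are an open neighborhood $\mathscr U_0\subset\widehat{\mathscr M}$ of $(p_0,Z_0,\ell_0,\pm\Phi_0)$, an open neighborhood $\mathscr O\subset\mathcal P\times\mathbb R^n$ of $(p_0,0)$, and a smooth map $\kappa:\mathscr O\to\mathbb R^{n+1}$ with the following properties.

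- **(A)** There is a homeomorphism $\kappa^{-1}(0)\to\mathscr U_0$ commuting with the projections to $\mathcal P$. Thus $\kappa$ is a Kuranishi chart of virtual codimension 1 for $\pi(\mathscr U_0)$. Every point of $\mathscr U_0$ is regular.
- **(B)** The map $\kappa$ is a submersion.
- **(C)** If $n=0$, then $\pi$ maps $\mathscr U_0$ homeomorphically onto a smooth submanifold of $\mathcal P$ of codimension 1.

**Corollary 1.4.** The nearby solutions $(p,Z,\ell,\pm\Phi,\Lambda)$ of $D_p\Phi=\Lambda\Phi$ are regular and have a Kuranishi chart of virtual codimension 0, in which $\widehat{\mathscr M}$ is given by $\Lambda=0$. Suppose that $n=0$ and that $D_{p_0}$ is formally self-adjoint, as in [P1, §2]. Then each $p$ near $p_0$ has exactly one such solution $(Z_p,\pm\Phi_p,\Lambda_p)$. It depends smoothly on $p$, and $p\mapsto\Lambda_p$ is transverse to $0$.

**Remark 1.5.** These are Theorem 1.5 and Corollary 1.6 of [P1], and $\kappa$ has the same form as the Kuranishi map in [P1, §8]. One clause needs correction. The statement in [P1] that $\pi|_{\mathscr U_0}$ is a homeomorphism onto its image does not assume $n=0$, although the argument given for it does. Appendix A shows that $\pi$ is *never* locally injective when $n>0$, and that regularity does not rule out $n>0$. Part (C) therefore proves that clause in exactly the cases where it is true.

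### 1.2. Relation to Earlier Work

The idea of cancelling the cokernel by moving the singular set is Takahashi's [Ta]. Donaldson [D] treated the analogous problem for 1-forms by Nash–Moser theory. The recent work of He–Parker–Walpuski on the universal moduli space [HPW] also uses that theory (see [LPZ, Remark 1.1]). No novelty is claimed here for the statement of Theorem 1.3.

The closest work in method is that of Sun [S], who reproved Donaldson's theorem with the Banach Implicit Function Theorem. Besides weighted graph norms, the following three devices are common to his proof and this one.

- The deformation of $Z_0$ is smoothed tangentially at the scale of the distance to $Z_0$. This appeared earlier in Parker's gluing construction [P2, §7].
- The deformation is made isometric in the normal directions, an idea also found in Donaldson's work.
- Smoothness is recovered by treating a flow as a parameter, a trick going back to Angenent [An].

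Sun works with a scalar potential, which spinors do not have. Its replacement here is a Dirac operator with a Lagrangian condition on the $r^{-1/2}$ coefficient. That condition and the vanishing of its index are known from Takahashi's work, Haydys–Mazzeo–Takahashi [HMT] and Bera–Walpuski [BW]. Our use of the Green's form follows [BW]. The change of variable in Section 5 is an instance of Alinhac's "good unknown" [Al].

Two further choices make the proof short. First, a quaternionic rotation turns the Lagrangian condition into the pairing of $\bar\partial$ with its Hilbert space adjoint. Second, the target space carries a weight on all but its highest tangential derivative. This is enough to control the non-linear terms, while surjectivity follows from unweighted $L^2$ theory. As a result no tame estimates, polyhomogeneous expansions, pseudodifferential operators or description of the cokernel are needed. In particular, the linear result [P1, Theorem 1.4] is neither used nor reproved.

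Apart from textbook facts about Sobolev spaces and interior elliptic estimates, we use only **unique continuation** [Ar]: on a connected manifold, a solution of a Dirac equation with a smooth zeroth order term that vanishes on an open set vanishes identically.

### 1.3. Outline

Sections 2–3 develop the linear theory for a fixed singular set. Section 4 constructs the non-linear map, Section 5 computes its linearization, and Section 6 proves the main results. Appendix A justifies Remark 1.5 and is not used elsewhere.

## 2. Local Expressions

This section fixes coordinates and records the basic estimates. Write $Z=Z_0$ and $D=D_{p_0}$. A spinor is a section of $S\otimes\ell_0$, and derivatives are distributional on $Y\setminus Z$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the real $L^2$ norm and inner product. We write as though $Z$ were connected; otherwise each local construction is made on every component.

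### 2.1. The Model Operator

After rescaling, take Fermi coordinates $(t,z)$, with $z=x+iy=re^{i\theta}$, on a tube $N=\{r\le5\}$ around $Z$. Extend $r$ to a smooth positive function on $Y\setminus Z$, and put $N'=\{r\le 3\}\subset N$. Fix a cutoff $\chi(r)$ on $N$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Call a complex function **odd** if it changes sign when $\theta$ increases by $2\pi$.

Choose an orthonormal coframe on $N$ equal to $(dt,dx,dy)$ along $Z$. On $N\setminus Z$, the bundle $\ell_0$ is the Möbius bundle of the $z$-plane tensored with a line bundle $\ell'\to N$. Consider the isometries $\mathbb C^2\to S\otimes\ell'$ under which this coframe acts by
$$\gamma_t=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad\gamma_x=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\gamma_y=\begin{pmatrix}0&i\\i&0\end{pmatrix}.$$
After reversing $y$ if necessary, they form a principal $Sp(1)$-bundle over the solid torus $N$, which is trivial. Choose a section. Spinors on $N$ become pairs $(u,w)$ of odd functions, and
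$$D=D_\circ+O(r)\nabla+O(1),\qquad D_\circ=\gamma_t\partial_t+D^\perp,\qquad D^\perp=\begin{pmatrix}0&-2\partial_z\\2\partial_{\bar z}&0\end{pmatrix}.\tag{2.1}$$

Call a first order operator $P$ **adapted** if its coefficients are smooth across $Z$ and its coefficients of $\partial_x,\partial_y$ equal $\gamma_x,\gamma_y$ along $Z$. Then
$$P=D^\perp+O(r)\nabla+O(1)\partial_t+O(1),\tag{2.2}$$
and the $t$-derivatives of the coefficients obey the same bounds.

It is convenient to enlarge $\mathcal P$. Let $\mathcal Q$ be the space of operators $\gamma\circ e\circ\nabla+C$, where $\gamma,\nabla$ belong to $g_0$, and $e\in\operatorname{End}(T^*Y)$ and $C\in\operatorname{End}_{\mathbb R}(S)$ are smooth. The map $p\mapsto D_p$ takes $\mathcal P$ smoothly into $\mathcal Q$ [BG]. On $N$, the elements of $\mathcal Q$ are the operators
$$Q=A^t\partial_t+A^x\partial_x+A^y\partial_y+A^0,\qquad A^t,A^x,A^y\in\operatorname{span}_{\mathbb R}(\gamma_t,\gamma_x,\gamma_y).$$
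A map depending on $Q$ or $p$ is called *smooth* if, for each $k$ and each norm on its target, it is locally of class $C^k$ on the $C^m$ completion for large $m$.

Finally, let $T=\tilde\chi(r)\partial_t$, where $\tilde\chi=1$ for $r\le3$ and $\tilde\chi=0$ for $r\ge4$. Pullback by its flow, denoted $T_s$, acts on spinors through the trivialization. It acts on operators by conjugation and preserves $\mathcal Q$.

### 2.2. Basic Estimates

Odd functions have angular frequencies in $\mathbb Z+\frac12$. This gives the Hardy inequality
$$\|\varphi/r\|\lesssim\|\varphi\|_{H^1}.\tag{2.3}$$
By cutting off, spinors supported away from $Z$ are therefore dense in $H^1$. The Weitzenböck formula then gives, for $P=D$,
$$\|\varphi\|_{H^1}\lesssim\|P\varphi\|+\|\varphi\|\qquad(\varphi\in H^1).\tag{2.4}$$
Summing the rescaled interior estimate over balls of radius comparable to $r$ gives
$$\|r^a\nabla\psi\|\lesssim\|r^aD\psi\|+\|r^{a-1}\psi\|\qquad(a=0,1)\tag{2.5}$$
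whenever the right side is finite. The same holds for $D_\circ$ on spinors supported in $N'$.

All the asymptotic information we need comes from one planar lemma. Write $\nabla^\perp=(\partial_x,\partial_y)$.

**Lemma 2.1.** Let $u$ be an odd function on $\mathbb C\setminus0$ that vanishes for $r\ge2$, with $u,\partial_{\bar z}u\in L^2$. Then $u=bz^{-1/2}+u_1$, where $b\in\mathbb C$ and $u_1$ depend linearly on $u$ and
$$|b|+\|u_1/r\|+\|\nabla^\perp u_1\|\lesssim\|\partial_{\bar z}u\|.$$

*Proof.* With $s=\log r$ we have $2\bar z\partial_{\bar z}=\partial_s+i\partial_\theta$. Its symbol on odd functions is $i\omega-k$, with $\omega\in\mathbb R$ and $|k|\ge\frac12$. It is therefore an isomorphism $H^1\to L^2$ on the cylinder. This gives $u_1$ satisfying $\partial_{\bar z}u_1=\partial_{\bar z}u$ and the stated bound.

The difference $u-u_1$ is holomorphic, so it is a Laurent series in the powers $z^k$, $k\in\mathbb Z+\frac12$. It lies in $L^2$ near $0$, which excludes $k<-\frac12$. It lies in $rL^2$ near infinity, which excludes $k>-\frac12$. The bound on $b$ follows from $bz^{-1/2}=-u_1$ on $r\ge2$. ∎

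## 3. Fredholm Properties

This section shows that $D$ has index zero once the component $u$ is allowed a pole. It then introduces the spaces for the non-linear problem.

### 3.1. An Extension of Index Zero

Give the space
$$\mathcal H=\{\psi\in L^2:\ D\psi\in L^2,\ \ w/r\in L^2(N)\}$$
the graph norm, where $\psi=(u,w)$ on $N$. Let $D^*$ be the formal adjoint, and let $K$ and $K^*$ be the kernels of $D$ and $D^*$ in $\mathcal H$.

**Proposition 3.1.**

- **(A)** $\mathcal H$ is a Hilbert space preserved by $T_s$, and $\|T\psi\|+\|r\nabla\psi\|\lesssim\|\psi\|_{\mathcal H}$.
- **(B)** Each $\psi\in\mathcal H$ has a unique **residue** $b(t)$ such that $\psi-\chi\,(bz^{-1/2},0)\in rL^2$. The map $\operatorname{res}:\mathcal H\to H^{1/2}(Z;\mathbb C)$ is bounded and has kernel $H^1$.
- **(C)** $D:\mathcal H\to L^2$ is Fredholm of index $0$, with range $(K^*)^\perp$.

*Proof. Step 1: the model.* Let $R$ be $2\partial_{\bar z}$ acting on odd functions in $L^2(\mathbb C)$, with its maximal domain. Its adjoint $R^*$ is the closure of $-2\partial_z$ on test functions in $\mathbb C\setminus0$. These satisfy $\|2\partial_zw\|=\|\nabla^\perp w\|\ge\frac12\|w/r\|$. Together with cutting off and mollifying, this shows
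$$\operatorname{dom}R^*=\{w\in L^2:\ \partial_zw,\ w/r\in L^2\}.$$
The operator $D^\perp=\left(\begin{smallmatrix}0&R^*\\R&0\end{smallmatrix}\right)$ is self-adjoint and anticommutes with $\operatorname{diag}(1,-1)$. On the Fourier mode $e^{i\tau t}$ we have $D_\circ=D^\perp-\tau\operatorname{diag}(1,-1)$. Summing over modes, $D_\circ$ is self-adjoint on
$$\mathcal H_\circ=\{\psi\in L^2(Z\times\mathbb C):\ D_\circ\psi,\ w/r\in L^2\},$$
and on this space
$$\|D_\circ\psi\|^2=\|\partial_t\psi\|^2+4\|\partial_{\bar z}u\|^2+\|\nabla^\perp w\|^2.\tag{3.1}$$

*Step 2: comparison.* Apply (2.1), and (2.5) with $a=1$, to $L^2$ spinors supported in $N'$. They show that the graph norms of $D$ and $D_\circ$ are finite together and equivalent. Hence $\psi\in\mathcal H$ if and only if $\chi\psi\in\mathcal H_\circ$ and $(1-\chi)\psi\in H^1$, with equivalent norms. With (3.1) and (2.5), this proves (A).

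*Step 3: the residue.* Write $\chi\psi=(u,w)$ and apply Lemma 2.1 on each normal plane. This gives $b\in L^2(Z)$, and it is unique because $z^{-1/2}\notin rL^2$ near $Z$. It also gives
$$\|\psi\|_{L^2(r<\varepsilon)}\lesssim\varepsilon^{1/2}\|\psi\|_{\mathcal H},$$
so $\mathcal H\to L^2$ is compact by Rellich's lemma.

Now set $h(t,r)=\frac1{2\pi}\int z^{1/2}u\,d\theta$. Then $\partial_rh=\frac1{\pi}\int e^{-i\theta}z^{1/2}\partial_{\bar z}u\,d\theta$, so (3.1) bounds $h$ in $H^1(dt\,dr)$. Since $(h-b)/r\in L^2(dt\,dr)$, the trace of $h$ at $r=0$ is $b$. The trace theorem bounds $b$ in $H^{1/2}$. The kernel of $\operatorname{res}$ is $H^1$ by (2.3), and (2.5) with $a=0$.

*Step 4: the adjoint.* Suppose $\psi,\xi,D\psi,D\xi\in L^2$, and put $\chi_\varepsilon=\chi(r/\varepsilon)$. Integration by parts gives
$$\Gamma(\psi,\xi):=\langle D\psi,\xi\rangle-\langle\psi,D^*\xi\rangle=\lim_{\varepsilon\to0}\langle\gamma(d\chi_\varepsilon)\psi,\xi\rangle.$$
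The symbol and volume form differ from those of the model by $O(r)$. Replacing them by the model ones changes the last pairing by $O(\int_{r<2\varepsilon}|\psi||\xi|)$, which tends to $0$. Thus $\Gamma(\psi,\xi)=\Gamma_\circ(\chi\psi,\chi\xi)$, where $\Gamma_\circ$ is the same form for $D_\circ$. Both forms depend only on germs along $Z$.

By Step 1, $\Gamma(\cdot,\xi)$ therefore vanishes on $\mathcal H$ exactly when $\xi\in\mathcal H$. So the adjoint of $(D,\mathcal H)$ is $(D^*,\mathcal H)$. In particular $\frac12(D+D^*)$ is self-adjoint on $\mathcal H$ with compact resolvent, and hence Fredholm of index $0$. It differs from $D$ by a zeroth order term, which is compact. This proves (C). ∎

### 3.2. Tangential Regularity

**Lemma 3.2.** Let $(W,P)$ be either $(\mathcal H,D)$, or $(H^1,P)$ with $P$ adapted and satisfying (2.4). If $\psi\in W$ and $T^jP\psi\in L^2$ for $j\le k$, then $T^k\psi\in W$ and
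$$\|T^k\psi\|_W\lesssim\|\psi\|+\sum_{j\le k}\|T^jP\psi\|.$$

*Proof.* In both cases $T:W\to L^2$ is bounded and the estimate holds for $k=0$. The iterated commutators of $T$ with $P$ are bounded $W\to L^2$. So are the operators $s^{-1}(T_sPT_{-s}-P)$, uniformly for small $s$. For $W=\mathcal H$ this holds because the symbol of $D$ is constant along $Z$, so that all these operators have the form $O(r)\nabla+O(1)$.

Applying the case $k=0$ to $s^{-1}(T_s\psi-\psi)$ gives the case $k=1$. Applying that case to $T^{k-1}\psi$ gives the inductive step. ∎

### 3.3. Leading Coefficients

Define Hilbert spaces, with the evident norms, by
$$\begin{aligned}\mathcal X&=\{\varphi:\ \varphi,\,T\varphi,\,T^2\varphi\in H^1,\quad D^\perp(\chi\varphi),\ \partial_tD^\perp(\chi\varphi)\in rL^2\},\\ \mathcal Y&=\{f:\ f,\,Tf\in rL^2,\quad T^2f\in L^2\}.\end{aligned}$$
The group $T_s$ acts on both, and the action is strongly continuous.

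**Lemma 3.3.** An adapted operator $P$ is bounded $\mathcal X\to\mathcal Y$. Suppose it also satisfies (2.4). If $\varphi\in H^1$ and $P\varphi\in\mathcal Y$, then $\varphi\in\mathcal X$ and
$$\|\varphi\|_{\mathcal X}\lesssim\|P\varphi\|_{\mathcal Y}+\|\varphi\|.$$
If moreover $P\varphi=0$, then $T^j\varphi\in\mathcal X$ for every $j$.

*Proof.* By (2.2) and (2.3),
$$\big\|r^{-1}\partial_t^j\big(\chi P\varphi-D^\perp(\chi\varphi)\big)\big\|\lesssim\sum_{i\le j+1}\|T^i\varphi\|_{H^1}.$$
Also $\|T^jP\varphi\|\lesssim\sum_{i\le j}\|T^i\varphi\|_{H^1}$. These bounds give the first claim. Combined with Lemma 3.2, they give the others. ∎

**Lemma 3.4.** On $N'$, every $\varphi\in\mathcal X$ has the form $\varphi=(c(t)\sqrt z,\,d(t)\sqrt{\bar z})+\varphi_1$, where
$$\|(c,d)\|_{H^1(Z)}+\sum_{j\le1}\Big(\|r^{-2}\partial_t^j\varphi_1\|_{L^2(N')}+\|r^{-1}\partial_t^j\nabla^\perp\varphi_1\|_{L^2(N')}\Big)\lesssim\|\varphi\|_{\mathcal X}.$$
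Suppose also that $P\varphi=0$, where $P$ is adapted, elliptic and satisfies (2.4). Then $c,d$ are smooth and $|\varphi_1|\lesssim r$. In particular, $\varphi$ is then non-degenerate if and only if $(c,d)$ vanishes nowhere.

*Proof.* Write $\chi\varphi=(u,w)$. Apply Lemma 2.1 on each normal plane to $u/z$, to $\bar w/z$, and to their first $t$-derivatives, and multiply the results by $z$. This gives the estimate on $r\le1$. On the rest of $N'$ the weights play no role.

If $P\varphi=0$, Lemma 3.3 allows any number of $t$-derivatives, so $c,d$ are smooth. Since $D^\perp$ annihilates the leading term, (2.2) gives $P\varphi_1=O(r^{1/2})$. The $L^2$ norms of $r^{-2}\varphi_1$ on the normal disks are bounded uniformly in $t$. Hence, on a ball of radius $\varrho/2$ centered at distance $\varrho$ from $Z$, the $L^2$ norm of $\varphi_1$ is $O(\varrho^{5/2})$. The interior estimate bounds $|\varphi_1|$ at the center by a multiple of $\varrho^{-3/2}\varrho^{5/2}+\varrho\cdot\varrho^{1/2}$. ∎

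We now fix the trivialization. The matrices $\gamma_t,\gamma_x,\gamma_y$ commute with $i$ and with $j(u,w)=(-\bar w,\bar u)$, and
$$(c\sqrt z,\,d\sqrt{\bar z})=(c+dj)(\sqrt z,0).$$
For $\Phi_0$, the quaternion $c+dj$ is smooth and nowhere zero by Lemma 3.4. Rotating the trivialization by $(c+dj)/|c+dj|$, we arrange that
$$\Phi_0=(c(t)\sqrt z,\,0)+\Phi_1,\qquad c\text{ smooth and positive},\qquad\nabla^\perp\Phi_1\in rL^2(N').\tag{3.2}$$
The results above hold for every trivialization allowed in Section 2.1. From now on $T$, $\mathcal H$, $K$, $K^*$, $\mathcal X$ and $\mathcal Y$ refer to this one.

## 4. The Universal Dirac Operator

This section pulls back the Dirac operator with singular set $Z_\eta=\{z=\eta(t)\}$ to an operator $\mathcal X\to\mathcal Y$ that depends smoothly on $\eta\in H^{5/2}(Z;\mathbb C)$.

### 4.1. Coefficients

Let $\Sigma=Z\times[0,3]\times S^1$, with coordinates $(t,r,\theta)$ and measure $dt\,dr\,d\theta$. For scalar or matrix-valued functions, set
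$$\mathcal A=\{m:\ \partial_\theta^i(r\partial_r)^jm\in H^2(\Sigma)\text{ for }i+j\le2\},\qquad\mathcal A_0=\{m\in\mathcal A:\ m|_{r=0}=0\}.$$
Since $2>\frac12\dim\Sigma$, the space $H^2(\Sigma)$ is a Banach algebra of continuous functions. On it, composition $(f,m)\mapsto f(t,m)$ with a smooth function $f$ is a smooth map. The product and chain rules pass these properties to $\mathcal A$. They also hold for $H^{3/2}(Z)$.

**Lemma 4.1.** If $m^x,m^y,m^0\in\mathcal A_0$ and $m^t\in\mathcal A$, then
$$m^x\partial_x+m^y\partial_y+r^{-1}m^0+m^t\partial_t\tag{4.1}$$
is bounded $\mathcal X\to\mathcal Y$ and $H^1\to L^2$, the target norms being taken over $N'$. Both operator norms are $\lesssim\sum_k\|m^k\|_{\mathcal A}$.

*Proof.* The bound $H^1\to L^2$ follows from (2.3). For the other, let $L^2_z$ and $L^\infty_z$ refer to the disk $|z|\le3$ with its area measure. Every $m\in\mathcal A$ satisfies
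$$m\in H^1_tL^\infty_z,\qquad rm_{tt}\in L^2_tL^\infty_z,\qquad r^{-1/2}m_{tt}\in L^2_tL^2_z.$$
The last of these is immediate. The first two follow by applying
$$\sup|h|\lesssim\sum_{i,j\le1}\|\partial_r^i\partial_\theta^jh\|_{L^2(dr\,d\theta)}$$
to $h=m,\ m_t,\ rm_{tt}$. If $m\in\mathcal A_0$, the one-dimensional Hardy inequality in $r$ also gives $r^{-3/2}m\in H^1_tL^2_z$.

Let $\varphi\in\mathcal X$, and let $f$ be one of $\partial_x\varphi$, $\partial_y\varphi$, $\varphi/r$, $\partial_t\varphi$. Then $f\in H^2_tL^2_z$, and
$$f=r^{-1/2}\alpha+rf_1,\qquad\alpha\in H^1_tL^\infty_z,\quad f_1\in H^1_tL^2_z.$$
For the first three choices this is Lemma 3.4. For $\partial_t\varphi$ it holds with $\alpha=0$, by (2.3). With $m$ the corresponding coefficient, write
$$\begin{aligned}r^{-1}mf&=(r^{-3/2}m)\,\alpha+mf_1,\\(mf)_{tt}&=mf_{tt}+2m_tf_t+(r^{-1/2}m_{tt})\,\alpha+(rm_{tt})f_1.\end{aligned}$$
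Since $H^1_t\subset L^\infty_t$, the first line lies in $H^1_tL^2_z$ and the second lies in $L^2_tL^2_z$. Each term is bounded by a multiple of $\|m\|_{\mathcal A}\|\varphi\|_{\mathcal X}$. ∎

Fix an even real function $\rho\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. The **smoothing extension** of a function $h=\sum h_\tau e^{i\tau t}$ on $Z$ is
$$Eh(t,r)=\sum_\tau\rho(r\tau)\,h_\tau e^{i\tau t}.$$
It commutes with translations in $t$, is smooth for $r>0$, and equals $h$ at $r=0$.

**Lemma 4.2.** The following maps are bounded:
$$E:H^{3/2}\to\mathcal A,\qquad r\partial_rE,\ r\partial_tE:H^{3/2}\to\mathcal A_0,\qquad\partial_rE,\ \partial_tE:H^{5/2}\to\mathcal A.$$
Moreover $\partial_rEh\in\mathcal A_0$ for $h\in H^{5/2}$, and $E:C^\infty(Z)\to C^\infty(N)$ is continuous.

*Proof.* Define $E_\mu$ in the same way for any $\mu\in C_c^\infty(\mathbb R)$. For $\tau\ne0$ we have $\int|\mu^{(j)}(r\tau)|^2dr\lesssim|\tau|^{-1}$. By Parseval, $E_\mu:H^{3/2}\to H^2(\Sigma)$ is bounded, and $E_\mu h=\mu(0)h$ at $r=0$. All claims but the last now follow from
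$$r\partial_rE_\mu=E_{s\mu'(s)},\qquad r\partial_tE_\mu=iE_{s\mu(s)},\qquad\partial_rE_\mu h=-iE_{\mu'}h',\qquad\partial_tE_\mu h=E_\mu h'.$$
For the last, note that $Eh-h$ involves only frequencies $|\tau|\gtrsim1/r$. If $h$ is smooth, then $Eh-h$ and all its derivatives are therefore $O(r^k)$ for every $k$, with constants bounded by Sobolev norms of $h$. ∎

### 4.2. Trivializations

Lemma 4.1 requires the normal symbol along $Z$ to stay fixed. We arrange this by linear algebra.

Let $(Q,\eta)$ be near $(D,0)$ in $\mathcal Q\times H^{5/2}$, and write $\eta=\eta_x+i\eta_y$. At the point $(t,\eta(t))$, the symbol of $Q$ on the conormals of $Z_\eta$ is the pair
$$\nu=(A^x-\eta_x'A^t,\ A^y-\eta_y'A^t).$$
This is a pair of vectors close to $(\gamma_x,\gamma_y)$ in the Euclidean space with orthonormal basis $\gamma_t,\gamma_x,\gamma_y$. Let $M(t)$ be the positive square root of its $2\times2$ Gram matrix. Then $M^{-1}\nu$ is an orthonormal pair, so there is a unique $U(t)\in SU(2)$ near $1$ with
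$$U^{-1}(M^{-1}\nu)\,U=(\gamma_x,\gamma_y).\tag{4.2}$$
The map $(Q,\eta)\mapsto(M,U)\in H^{3/2}$ is smooth and sends $(D,0)$ to $(1,1)$. With $M$ acting on $z\in\mathbb R^2$, define
$$F(t,z)=\big(t,\ z+\chi\,[E\eta+E(M-1)z]\big),\qquad G=1+\chi E(U-1),$$
and extend both by the identity.

By Lemma 4.2, the normal component of $F$ and the entries of $dF$ and $G$ lie in $\mathcal A$, while those of $r\,dG$ lie in $\mathcal A_0$. All of them depend smoothly on $(Q,\eta)$. Along $Z$,
$$F(t,0)=(t,\eta(t)),\qquad dF=\begin{pmatrix}1&0\\\eta'&M\end{pmatrix}.\tag{4.3}$$
Thus $F$ is $C^1$-close to the identity, and is a $C^1$ diffeomorphism carrying $Z$ to $Z_\eta$. Let $\ell_\eta=F_*\ell_0$. Up to isomorphism, it is the only line bundle on $Y\setminus Z_\eta$ that agrees with $\ell_0$ outside $N$.

**Definition 4.3.** The **universal Dirac operator** is the family
$$P_{Q,\eta}\,\varphi=G^{-1}F^*\Big(Q\big((G\varphi)\circ F^{-1}\big)\Big).$$
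It equals $Q$ outside $N'$, and $P_{D,0}=D$.

**Proposition 4.4.**

- **(A)** $P_{Q,\eta}$ depends smoothly on $(Q,\eta)$ as a bounded operator $\mathcal X\to\mathcal Y$, and as a bounded operator $H^1\to L^2$.
- **(B)** $T_s(P_{Q,\eta}\varphi)=P_{T_sQ,T_s\eta}(T_s\varphi)$.
- **(C)** If $\eta$ is smooth, then $F$ and $G$ are smooth, and $P_{Q,\eta}$ is adapted and elliptic. The map $\varphi\mapsto(G\varphi)\circ F^{-1}$ identifies its kernel in $H^1$ with the $H^1$ kernel of $Q$ on $S\otimes\ell_\eta$.

*Proof.* For $k\in\{t,x,y\}$, put $\tilde A^k=\sum_j(dF^{-1})^k_j\,(A^j\circ F)$. On $N'$,
$$P_{Q,\eta}=\sum_kG^{-1}\tilde A^kG\,\partial_k+r^{-1}G^{-1}\Big(\sum_k\tilde A^k\,r\partial_kG+r(A^0\circ F)G\Big).$$
The coefficients of $\partial_k$ and of $r^{-1}$ are smooth $\mathcal A$-valued functions of $(Q,\eta)$, and the coefficient of $r^{-1}$ lies in $\mathcal A_0$. By (4.3), $(\tilde A^x,\tilde A^y)=M^{-1}\nu$ along $Z$. By (4.2), the coefficients of $\partial_x,\partial_y$ there are $\gamma_x,\gamma_y$.

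Hence $P_{Q,\eta}-D$ has the form (4.1) on $N'$, and it equals $Q-D$ elsewhere. Lemmas 3.3 and 4.1 give (A). Part (B) holds because $T_s$ is a translation on $N'$, and every step of the construction commutes with translations. Part (C) follows from the last claim of Lemma 4.2. ∎

## 5. The Linearization

This section identifies the linearized equation with the operator of Proposition 3.1. Let
$$L:H^{5/2}(Z;\mathbb C)\times\mathcal X\to\mathcal Y$$
be the derivative of $(\eta,\Phi)\mapsto P_{D,\eta}\Phi$ at $(0,\Phi_0)$. It is bounded by Proposition 4.4.

**Proposition 5.1.** There is a linear bijection
$$\iota:H^{5/2}(Z;\mathbb C)\times\mathcal X\to\{\psi\in\mathcal H:\ D\psi\in\mathcal Y\}$$
such that $L=D\circ\iota$, and $\iota(\eta,\varphi)=\varphi$ outside $N$.

*Proof.* Let $v$ and $\dot G$ be the derivatives of $F$ and $G$ in the direction $\eta$. Differentiate Definition 4.3 on compact subsets of $Y\setminus Z$, where everything is smooth. Since $D\Phi_0=0$, the result is
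$$L(\eta,\varphi)=D(\Theta\eta+\varphi),\qquad\Theta\eta:=\dot G\Phi_0-\partial_v\Phi_0.\tag{5.1}$$
Set $\iota(\eta,\varphi)=\Theta\eta+\varphi$.

By Lemma 4.2, $\dot G$ is bounded and $v=\eta+O(r)$. The field $v$ has no $\partial_t$ component. So (3.2) gives
$$\Theta\eta+\tfrac12\chi\,(c\eta z^{-1/2},0)\in rL^2.$$
Also $D\Theta\eta=L(\eta,0)\in\mathcal Y$. Therefore $\Theta\eta\in\mathcal H$, with residue $-c\eta/2$. Since elements of $\mathcal X$ have residue zero, $\iota$ is injective.

Now let $\psi\in\mathcal H$ with $D\psi\in\mathcal Y$. Lemma 3.2 gives $T\psi,T^2\psi\in\mathcal H$. The residue commutes with translations, so $\operatorname{res}\psi\in H^{5/2}$. Put $\eta=-2c^{-1}\operatorname{res}\psi$ and $\varphi=\psi-\Theta\eta$. Then $\varphi$ has residue zero, so $\varphi\in H^1$. Since $D\varphi\in\mathcal Y$, Lemma 3.3 gives $\varphi\in\mathcal X$. ∎

**Lemma 5.2.** $\dim K=\dim K^*=n+1$.

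*Proof.* The operator $\mathcal B$ is defined using the diffeomorphisms $(t,z+\chi\eta(t))$ and the identification of spinor bundles from [BG]. Differentiating as in (5.1) gives $\mathcal B(\eta)=D\psi_\eta$, where $\psi_\eta=a\Phi_0-\partial_{\chi\eta}\Phi_0$. Here $a$ is an endomorphism, linear in $(\eta,\eta')$ with smooth coefficients.

For $\eta\in H^2$, the endomorphism $a$ is bounded and $\mathcal B(\eta)\in L^2$. As above, $\psi_\eta\in\mathcal H$ with residue $-c\eta/2$. By Proposition 3.1(B), $\mathcal B(\eta)\in D(H^1)$ if and only if $-c\eta/2\in\operatorname{res}K$. Residues of elements of $K$ are smooth by Lemma 3.2, and $K\cap H^1=\mathbb R\Phi_0$ because $\Phi_0$ is isolated. Hence $n=\dim K-1$. Finally, $\dim K^*=\dim K$ by Proposition 3.1(C). ∎

Fix a ball $\Omega\Subset Y\setminus N$ on whose closure $\Phi_0$ does not vanish. By unique continuation, restriction to $\Omega$ is injective on $K$ and on $K^*$. We can therefore choose spinors $\zeta_0,\dots,\zeta_n$ and $\xi_0,\dots,\xi_n$ in $C_c^\infty(\Omega)$ such that

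- the pairings with the $\zeta_i$ are linear coordinates on $K$, with $\langle\Phi_0,\zeta_i\rangle=\delta_{i0}$;
- the pairings with the $\xi_i$ are linear coordinates on $K^*$.

**Corollary 5.3.** The map
$$(\eta,\varphi,\lambda)\mapsto\Big(L(\eta,\varphi)-\sum_i\lambda_i\xi_i,\ \big(\langle\varphi,\zeta_i\rangle\big)_{i=0}^n\Big)$$
is an isomorphism $H^{5/2}\times\mathcal X\times\mathbb R^{n+1}\to\mathcal Y\times\mathbb R^{n+1}$.

*Proof.* Let $f\in\mathcal Y$. There is a unique $\lambda$ with $f+\sum\lambda_i\xi_i\perp K^*$. By Proposition 3.1(C), the equation $D\psi=f+\sum\lambda_i\xi_i$ then has a unique solution in $\mathcal H$ with prescribed pairings $\langle\psi,\zeta_i\rangle$. Since $\xi_i\in\mathcal Y$, Proposition 5.1 writes $\psi$ uniquely as $\iota(\eta,\varphi)$, and $\varphi=\psi$ on $\Omega$. The map is thus a bounded bijection. ∎

## 6. Proofs of Theorem 1.3 and Corollary 1.4

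*Proof of Theorem 1.3.* The number $n$ is finite by Lemma 5.2. Steps 1–3 are carried out for all $Q\in\mathcal Q$ near $D$.

*Step 1: the Kuranishi map.* For $\sigma\in\mathbb R^n$, consider the system
$$P_{Q,\eta}\Phi=\sum_{i=0}^n\lambda_i\xi_i,\qquad\langle\Phi,\zeta_0\rangle=1,\qquad\langle\Phi,\zeta_i\rangle=\sigma_i\quad(1\le i\le n).\tag{6.1}$$
By Proposition 4.4(A) and Corollary 5.3, the Banach Implicit Function Theorem applies, with $Q$ in a fixed $C^m$ completion. For $(Q,\sigma)$ near $(D,0)$ it gives a unique solution
$$X(Q,\sigma)=(\eta,\Phi,\lambda)\in H^{5/2}\times\mathcal X\times\mathbb R^{n+1}$$
near $(0,\Phi_0,0)$. The derivative in the unknowns remains invertible at these solutions, so $X$ is smooth on this one neighborhood. Set $\kappa(p,\sigma)=\lambda(D_p,\sigma)$.

*Step 2: the singular set is smooth.* The flow of $T$ is trivial on $\Omega$. By Proposition 4.4(B), $T_sX(Q,\sigma)$ therefore solves (6.1) for $(T_sQ,\sigma)$, where $T_s$ acts trivially on $\lambda$. Strong continuity and uniqueness give
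$$T_sX(Q,\sigma)=X(T_sQ,\sigma)$$
for small $s$. The right side is smooth in $(s,Q,\sigma)$ because $Q$ has smooth coefficients. Differentiating $j$ times at $s=0$ shows that $\partial_t^j\eta\in H^{5/2}$ and $T^j\Phi\in\mathcal X$, both depending smoothly on $(Q,\sigma)$.

Thus $\eta$ is a smooth map into $C^\infty(Z;\mathbb C)$. By interior regularity, $\Phi$ is a smooth map into $C^\infty_{\rm loc}(Y\setminus Z)$. When $\lambda=0$, Proposition 4.4(C) shows that $\Psi=(G\Phi)\circ F^{-1}$ is $\mathbb Z_2$-harmonic. We obtain a continuous map
$$\kappa^{-1}(0)\to\widehat{\mathscr M},\qquad(p,\sigma)\mapsto\big(p,\ Z_\eta,\ \ell_\eta,\ \pm\Psi/\|\Psi\|_{L^2(g)}\big).\tag{6.2}$$

*Step 3: all nearby solutions arise in this way.* The inclusion $\mathcal X\to L^2$ is compact, and the kernel of $D$ in $\mathcal X$ is $\mathbb R\Phi_0$. So the estimate of Lemma 3.3 improves, for $P=D$, to
$$\|\varphi\|_{\mathcal X}\lesssim\|P\varphi\|_{\mathcal Y}+|\langle\varphi,\zeta_0\rangle|.\tag{6.3}$$
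By Proposition 4.4(A), both (6.3) and (2.4) hold uniformly for $P=P_{Q,\eta}$ with $(Q,\eta)$ in a small open neighborhood $\mathscr W\subset\mathcal Q\times H^{5/2}$ of $(D,0)$.

Let $(Q,\eta)\in\mathscr W$ with $\eta$ smooth, and suppose $P$ has non-zero kernel in $H^1$. By Lemma 3.3 this kernel lies in $\mathcal X$. By (6.3) it is spanned by a single $\Phi$ with $\langle\Phi,\zeta_0\rangle=1$, and
$$\|\Phi-\Phi_0\|_{\mathcal X}\lesssim\|(P-D)\Phi_0\|_{\mathcal Y}.$$
Shrinking $\mathscr W$ makes the right side as small as we please. Uniqueness in Step 1 then gives $(\eta,\Phi,0)=X(Q,\sigma)$ with $\sigma_i=\langle\Phi,\zeta_i\rangle$. By Lemma 3.4, the leading coefficients of $\Phi$ are uniformly close to $(c,0)$. Hence $\Phi$ is non-degenerate as well as isolated.

Let $\mathscr U_0\subset\widehat{\mathscr M}$ be the open set of points $(p,Z_\eta,\ell_\eta,\pm\Psi)$ with $(D_p,\eta)\in\mathscr W$. Let $\mathscr O$ be the open subset of the domain of $\kappa$ on which $(D_p,\eta(D_p,\sigma))\in\mathscr W$. We have shown that every point of $\mathscr U_0$ is regular, and that (6.2) maps $\kappa^{-1}(0)\cap\mathscr O$ onto $\mathscr U_0$. It has the continuous inverse given by
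$$\sigma_i=\langle\Psi,\zeta_i\rangle/\langle\Psi,\zeta_0\rangle.$$
This proves (A), which remains true when $\mathscr O$ and $\mathscr U_0$ are shrunk correspondingly.

*Step 4: transversality.* At a point of $\Omega$, the linear map $B\mapsto\gamma(B)\Phi_0$ is onto $S$. Indeed, for orthonormal covectors $e^1,e^2$, its image contains the two distinct hyperplanes $\gamma(e^1)\Phi_0^\perp$ and $\gamma(e^2)\Phi_0^\perp$. So there are smooth perturbations $B^{(i)}$, supported in $\Omega$, with $\gamma(B^{(i)})\Phi_0=\xi_i$.

For the parameter $p_s=(g_0,B_0+\sum s_iB^{(i)})$ and $\sigma=0$, the triple $(0,\Phi_0,s)$ solves (6.1). Hence $\kappa(p_s,0)=s$, and $d\kappa$ is onto at $(p_0,0)$. Shrinking $\mathscr O$ gives (B).

If $n=0$, then $\kappa^{-1}(0)\subset\mathcal P$, and $\pi$ is the inverse of (6.2). Solving $\kappa=0$ for the coordinate along $B^{(0)}$ exhibits $\kappa^{-1}(0)$ as a smooth graph over an open subset of a closed hyperplane. This proves (C). ∎

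**Remark 6.1.** Step 2 controls all tangential derivatives of $\Phi$ up to $Z$. Interior estimates on the balls used for (2.5) then control all derivatives of $\Phi$ along $r\partial_r$ and $\partial_\theta$ too, and likewise for its remainder in Lemma 3.4. So (6.2) is also a homeomorphism for the stronger conormal topology used in [P1].

*Proof of Corollary 1.4.* Apply Steps 1–3 to $Q=D_p-\Lambda$. The nearby eigenspinors are regular and correspond to the zeros of
$$(p,\Lambda,\sigma)\mapsto\lambda(D_p-\Lambda,\sigma).$$
This maps an open subset of $\mathcal P\times\mathbb R^{n+1}$ to $\mathbb R^{n+1}$, so it is a chart of virtual codimension 0. It restricts to $\kappa$ on $\Lambda=0$.

If $n=0$ and $D=D^*$, then $K^*=\mathbb R\Phi_0$. Differentiate (6.1) in $\Lambda$, use Proposition 5.1, and pair with $\Phi_0$. This gives
$$(\partial_\Lambda\lambda)\,\langle\xi_0,\Phi_0\rangle=-\|\Phi_0\|^2\ne0.$$
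The equation $\lambda=0$ therefore determines $\Lambda$ as a smooth function of $p$. At $p_0$ its differential is a non-zero multiple of $d\kappa$, which does not vanish by Step 4. ∎

## Appendix A. The Obstructed Case

This appendix justifies Remark 1.5. It uses two elementary facts.

**(a)** Suppose $\psi$ and $\Phi_0$ solve the same Dirac equation on $Y\setminus Z$, and $\psi=h\Phi_0$ on an open set where $\Phi_0\ne0$, with $h$ a real function. Then $\gamma(dh)\Phi_0=0$, so $h$ is locally constant. By unique continuation, $\psi\in\mathbb R\Phi_0$.

**(b)** The splitting $\mathfrak{so}(4)=\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ shows that the endomorphisms $\gamma(B)$ include all symmetric ones and all Clifford multiplications by covectors. They can therefore take arbitrary values $(f_1,f_2)$ on two independent vectors $(s_1,s_2)$. Indeed, the symmetric ones give the hyperplane $f_1\cdot s_2=f_2\cdot s_1$, and a covector $e$ with $\gamma(e)s_1\cdot s_2\ne0$ gives a pair outside it.

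**Proposition A.1.** If $n>0$, then $\pi$ is not injective on any neighborhood of $(p_0,Z_0,\ell_0,\pm\Phi_0)$.

*Proof.* Take $\psi\in K\setminus\mathbb R\Phi_0$. By (a), we may choose $\Omega$ so that $\psi$ and $\Phi_0$ are pointwise independent on it. Subtract a multiple of $\Phi_0$ to arrange $\langle\psi,\zeta_0\rangle=0$.

Let $(\eta(s),\Phi(s),\lambda(s))$ solve (6.1) for $Q=D$ and $\sigma_i=s\langle\psi,\zeta_i\rangle$. Its derivative at $s=0$ is $(\iota^{-1}\psi,0)$. So $\lambda(s)=O(s^2)$, and on $\Omega$ we have $\Phi(s)=\Phi_0+s\psi_s$ with $\psi_s\to\psi$ smoothly. By (b), there are perturbations $B'_s\to0$, supported in $\Omega$, with
$$\gamma(B'_s)\Phi_0=0,\qquad\gamma(B'_s)\psi_s=-s^{-1}\sum\lambda_i(s)\xi_i.$$
Both $(0,\Phi_0)$ and $(\eta(s),\Phi(s))$ then give $\mathbb Z_2$-harmonic spinors for $(g_0,B_0+B'_s)$. They have different coordinates $\sigma$, and both converge to the base point as $s\to0$. ∎

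**Proposition A.2.** Suppose $Z\neq\emptyset$, $D=D^*$ and $n=0$. Then $B_0$ can be changed inside $\Omega$ so that $\Phi_0$ is still a regular $\mathbb Z_2$-harmonic spinor, but has $n>0$.

*Proof.* Let $\mathfrak V$ be the space of smooth symmetric endomorphisms supported in $\Omega$ that annihilate $\Phi_0$. By (b) these are allowed perturbations of $D$, and they do not change $\mathcal H$. We work throughout in the $L^2$-orthogonal complement of $\Phi_0$, where $D$ is invertible.

Let $\Pi$ be the pointwise projection orthogonal to $\Phi_0$, let $\beta\ge0$ be a bump function in $\Omega$, and put $V_1=\beta^2\Pi$. The compact self-adjoint operator $\beta\Pi D^{-1}\Pi\beta$ is non-zero. Otherwise, for every 1-form $\alpha$ supported in $\{\beta>0\}$, the spinor $D^{-1}\gamma(\alpha)\Phi_0$ would have the form $h\Phi_0$ there, forcing $\alpha=dh$. If $\mu\neq 0$ is an eigenvalue, then $D_1=D-\mu^{-1}V_1$ has a kernel $K'\ne0$ in $\mathcal H$. By (a), $V_1$ is positive definite on $K'$.

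Let $K_1=K'\cap H^1$, and let $\mathcal C$ be the cokernel of $D_1$ on $H^1$. It is infinite-dimensional because $\mathcal H/H^1$ is. For $0\ne\varphi\in K_1$, fact (a) shows that no non-zero $L^2$ solution of $D_1\xi=0$ is orthogonal to $\mathfrak V\varphi$. So $\mathfrak V\varphi$ has dense image in $\mathcal C$. Choose $V_2\in\mathfrak V$ maximizing the rank of
$$K_1\to\mathcal C/[V_1K_1],\qquad\varphi\mapsto[V_2\varphi].$$
This map is injective, since otherwise a small change of $V_2$ would raise its rank.

Choose $a>0$ so that $V_2+aV_1$ is positive definite and $V_2-aV_1$ is negative definite on $K'$. For small $\varepsilon>0$, the small eigenvalues of $D_1+\varepsilon(V_2+sV_1)$ on $\mathcal H$ change sign as $s$ runs over $[-a,a]$. So this operator has a kernel for some $s=s_\varepsilon$.

For small $\varepsilon$ that kernel meets $H^1$ trivially. Otherwise, by (2.4), unit kernel elements would subconverge in $L^2$ to some $0\ne\varphi\in K_1$ with $[V_2\varphi+sV_1\varphi]=0$ in $\mathcal C$ for some $s$, contradicting the choice of $V_2$. Thus $\Phi_0$ remains isolated, and $n>0$ by Lemma 5.2. ∎
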